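\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\hop}{hop}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\up}{up}

\title{Decremental tree sums:\\ the complexity of every forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining the total weight of each tree in a vertex-weighted forest under edge deletions and weight updates. For $n$ vertices and $m$ operations, Berendsohn and Sokołowski (2026) achieved running time $\fO((m+n)\log^* n)$. They also gave a data structure that is optimal for every initial forest, but whose running time they left open.

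First, we determine this running time for \emph{every} forest $F$ and \emph{every} $m$. It is $\Theta(n+m\cdot\hop(F,m))$, where $\hop(F,m)$ is the smallest hop-diameter obtainable by adding $m$ shortcuts to $F$. Equivalently, it is $\Theta(n+m\cdot\alpha(F,m))$, where $\alpha(F,m)$ is an inverse Ackermann function of the forest itself that can be computed in linear time. The upper bound is attained by a simple deterministic data structure. The lower bound holds, forest by forest, both in the group model and for randomized cell-probe data structures.

Second, we show that the problem remains superlinear \emph{without weight updates}: on a complete binary tree, deletions and queries alone require $\Omega(n\,\alpha(n))$ group operations. As a consequence, optimality for every forest cannot be strengthened to optimality for every operation sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

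The cost of maintaining the connected components of a changing forest is well understood. With both edge insertions and deletions, it is $\Theta(\log n)$ per operation, by results of Sleator and Tarjan~\cite{ST83} and of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. With insertions only, it is given by the inverse Ackermann function~\cite{Tar75,FS89}. With deletions only, Alstrup, Secher and Spork~\cite{ASS97} showed that constant amortized time suffices.

Berendsohn and Sokołowski~\cite{BS26} recently asked what happens in the deletion-only case when vertices carry weights, and queries ask for the weight of a component. Their main theorem handles $m$ operations on $n$ vertices in time $\fO((m+n)\log^* n)$. They also consider $\OPT(F,m)$, the worst-case number of additions and subtractions made by the best data structure tailored to the initial forest $F$ and to the number $m$. By searching exhaustively for optimal data structures on tiny trees, they achieve running time $\fO(\OPT(F,m)+n+m)$. This guarantee is known as \emph{universal optimality}~\cite{HHRTT24,Ber26}. However, their argument does not reveal the value of $\OPT(F,m)$, or which forests are hard.

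In this work, we give a formula for $\OPT(F,m)+n+m$ that is tight up to an absolute constant factor, and a data structure that attains it without exhaustive search. We then ask whether the weight updates are the only source of hardness, and show that they are not.

\paragraph{Setting.}
We are given a rooted forest $F$ on $n$ vertices, with weights $w(v)$ from a commutative group $G$, followed by $m\ge1$ operations of three kinds:
\begin{itemize}[nosep]
\item $\alg{cut}(v)$ removes the edge from $v$ to its parent;
\item $\alg{update-weight}(v,x)$ replaces $w(v)$ by $x$;
\item $\alg{tree-sum}(v)$ reports the total weight of the current tree of $v$.
\end{itemize}
Operations arrive online, and $m$ is not known in advance. In the \emph{group model}, weights can be copied, added and subtracted, but not inspected. A \emph{pattern} is a legal sequence of operations with the weight arguments $x$ left out.

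A \emph{shortcut} is an extra arc from a vertex of $F$ to an ancestor above its parent. Direct the edges of $F$ towards the roots. The \emph{hop-diameter} of a set of shortcuts is the least $h\ge1$ such that every vertex reaches each of its ancestors using at most $h$ edges and shortcuts. We write $\hop(F,m)$ for the smallest hop-diameter of a set of at most $m$ shortcuts.

\subsection{Results and techniques}

\paragraph{An inverse Ackermann function for each forest.}
In \cref{sec:prelims}, we decompose $F$ into a hierarchy of \emph{pieces} and run Ackermann's recursion on this hierarchy, with the parent function in place of the successor function. Inverting the result gives a positive integer $\alpha(F,m)$.

\begin{restatable}{theorem}{restateUpper}\label{t:upper}
There is a deterministic data structure in the group model that processes any $m$ operations on any initial forest $F$ with $n$ vertices in total time $\fO(n+m\cdot\alpha(F,m))$.
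\end{restatable}

We always have $\alpha(F,m)\le\alpha(m,n)$, where $\alpha(m,n)$ is the ordinary inverse Ackermann function (\cref{l:extremes}). Thus \cref{t:upper} improves the $\fO((m+n)\log^*n)$ bound even in the worst case. Paths and complete binary trees are among the hardest inputs. On the other hand, if every non-leaf has at least $\log^* n$ children, then $\alpha(F,m)=\fO(1)$, although such a tree may have almost linear height.

The data structure keeps a $G$-valued \emph{flow} that carries all weight to the current roots, along edges and shortcuts. An update pushes flow along one short route. A cut destroys some shortcuts, whose flow is then rerouted. Since each shortcut is destroyed only once, the analysis is immediate, and the remaining task is to choose good shortcuts.

Inverse Ackermann trade-offs for shortcuts are classical in the worst case~\cite{Yao82,Cha87,AS87,Tho97}, and Gabow~\cite{Gab85} obtained a similar bound for maintaining minima in a list under splits. Our recursion is of the same kind, and resembles Tarjan's analysis of path compression~\cite{Tar75}. The difference is that it follows the shape of the given forest, which allows a matching lower bound for that forest.

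\paragraph{A lower bound for each forest.}
Our lower bound holds even if only the new weights arrive online.

\begin{restatable}{theorem}{restateLower}\label{t:lower}
There is a constant $c>0$ such that for every forest $F$ on $n$ vertices and every $m\ge1$, some pattern of $m$ operations has the following properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item Every data structure in the group model performs at least $c\,m\cdot\alpha(F,m)-n-m$ additions and subtractions on it.
\item If the new weights are random $b$-bit integers, where $b\ge6$, then the same bound holds for the expected number of probes of every cell-probe data structure with $b$-bit cells that answers each query correctly with probability at least $2/3$.
\end{enumerate}
Both statements hold even if $F$ and the pattern are hard-coded.
\end{restatable}

The proof (\cref{sec:lower}) uses the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}, on nested time intervals of Ackermann-type lengths as in the work of Fredman and Saks~\cite{FS89}. The difficulty is that different parts of an irregular forest call for different interval lengths, while all parts must share one schedule of cuts. We resolve this by marking the hierarchy greedily from the top down.

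The flow data structure works with \emph{any} set of shortcuts. Hence \cref{t:lower} also shows that our shortcuts are essentially the best possible, and we obtain a characterization that does not refer to the decomposition.

\begin{theorem}\label{t:formula}
For every forest $F$ on $n$ vertices and every $m\ge1$,
\[ \OPT(F,m)+n+m \;=\; \Theta\big(n+m\cdot\alpha(F,m)\big) \;=\; \Theta\big(n+m\cdot\hop(F,m)\big). \]
\end{theorem}

In particular, this is the running time of the universally optimal data structure of~\cite{BS26}. By \cref{t:lower}(b), neither randomization nor bit manipulation of word-sized weights improves it on any forest. In contrast, weights in $\{0,1\}$ can be handled in linear time~\cite{BS26}.

\paragraph{Tree sums without weight updates.}
If weights never change, then the proof of \cref{t:lower} gives nothing, since no new weight ever arrives. Indeed, paths become easy, by prefix sums. Moreover, every pattern without updates can be answered with fewer than $n$ additions if it is known in advance, by undoing the cuts in reverse order~\cite{BS26}. A lower bound therefore has to exploit the uncertainty about future cuts.

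\begin{restatable}{theorem}{restateStatic}\label{t:static}
Let $F$ be the complete binary tree on $n$ vertices. Every data structure in the group model performs $\Omega(n\,\alpha(n))$ additions and subtractions, including initialization, on some sequence of at most $n$ \alg{cut} and \alg{tree-sum} operations on $F$. The same holds in expectation for Las Vegas data structures.
\end{restatable}

This is tight by \cref{t:upper}. In the proof (\cref{sec:static}), we simulate an update by cutting off a random leaf. The obstacle is that the weight of this leaf has been available from the start, and may be hidden in many precomputed sums. We prove an \emph{isolation lemma}: for a suitable choice of weights, each precomputed value that is used within a short time window depends on at most one of the removed leaves, and never on a leaf that is yet to be removed. This reduces the problem to the one with true updates.

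\subsection{Outlook to stronger notions of optimality}

Berendsohn~\cite{Ber26} mentions a stronger form of universal optimality, in which the competitor knows the entire pattern and only the weights are chosen in the worst case. By \cref{t:static} and the remark preceding it, no tree-sum data structure in the group model is optimal in this sense. The best possible ratio of running times is $\Theta(\alpha(n))$, and \cref{t:upper} attains it.

Two questions about the problem without weight updates remain open. We prove \cref{t:static} only in the group model, and we do not have a formula for every forest in that setting.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $f^{(i)}$ is the $i$-fold iterate of $f$. Every vertex counts as its own ancestor, and $F_v$ is the subtree rooted at $v$. The symbol $F$ always denotes the \emph{initial} forest. We use the following variant of Ackermann's function and its inverse:
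\[ A_0(t)=t+1,\qquad A_{k+1}(t)=A_k^{(t+2)}(t),\qquad \alpha(m,n)=\min\{k\ge1: A_k(\lceil m/n\rceil)>\log n\}, \]
and $\alpha(n)=\alpha(n,n)$. We have $A_1(t)=2t+2$ and $A_2(t)=2^{t+2}(t+2)-2$, and by induction $A_{k+1}(t)\ge2^k(t+2)$.

As in~\cite{BS26}, the group model is a Word RAM with $\Theta(\log n)$-bit words and with additional cells for group elements. A data structure must be correct for every commutative group. From now on, \emph{addition} also covers subtraction. The control flow cannot depend on weights, so on a fixed pattern a deterministic data structure executes a fixed \emph{program}. This is a list of additions and answers, in which every operand and every answer is zero, an initial weight, an update argument that has already arrived, or an earlier result.

In the cell-probe model, cells and addresses have $b$ bits, only the memory persists between operations, and only memory accesses are charged. Random bits are free and shared by all operations.

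\paragraph{Roots and ancestors.}
Lowest common ancestors and ancestor tests in a static forest take constant time after linear preprocessing~\cite{HT84}. We also need the following result; see~\cite[Lemma~2.1]{BS26} for this formulation.

\begin{lemma}[\cite{ASS97}]\label{l:roots}
On a Word RAM, any $m$ operations on an $n$-vertex forest, each of which is a \alg{cut} or asks for the current root of a vertex, can be processed online in $\fO(n+m)$ time.
\end{lemma}

\subsection{The piece hierarchy}

Let $s(v)=|V(F_v)|$, and let $s'(v)$ be the largest value of $s$ among the children of $v$, or $0$ if $v$ is a leaf. The \emph{rank} $r(v)$ is the largest $i$ such that the interval $(s'(v),s(v)]$ contains a multiple of $2^i$. Thus $0\le r(v)\le\log n$. The vertices of rank at least $i$ are essentially the $2^i$-critical vertices of Gazit, Miller and Teng~\cite{GMT88}.

A \emph{piece} is the vertex set of a component of the subgraph induced by $\{v:r(v)\le i\}$, for some $i$. The rank $r(x)$ of a piece $x$ is the largest rank in $x$, and the vertices attaining it are the \emph{centers} of $x$. Each vertex $v$ is a center of exactly one piece $\pi(v)$, namely the smallest piece containing it.

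Any two pieces are nested or disjoint, so inclusion arranges them into a rooted forest $B$. We write $x\preceq y$ if $y$ is an ancestor of $x$ in $B$. The children of a piece are the components that remain when its centers are removed. In particular, ranks strictly increase towards the roots of $B$.

\begin{lemma}\label{l:pieces}
\leavevmode
\begin{enumerate}[nosep,label=(\alph*)]
\item At most $2n/2^i$ vertices, and hence at most $2n/2^i$ pieces, have rank at least $i$.
\item Each piece $x$ has fewer than $2^{r(x)+1}$ vertices and at most two centers. It has the form $V(F_c)$ or $V(F_c)\setminus V(F_d)$.
\item The ranks, the map $\pi$ and the forest $B$ can be computed in $\fO(n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a(v)=\lfloor s(v)/2^i\rfloor$. If $a(v)=0$, then $F_v$ has no vertex of rank at least $i$. We claim that otherwise it has at most $2a(v)-1$. Suppose that $p$ children of $v$ have a positive value of $a$; these values sum to at most $a(v)$. If $p=0$, the count is $1$. If $p\ge2$, it is at most $2a(v)-p+1$ by induction. If $p=1$, then either the child has a smaller value than $v$, or $r(v)<i$. The claim follows in all cases, and we sum it over the roots.

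(b) Let $i=r(x)$, and let $c$ be the top vertex of $x$. If $s(c)<2^{i+1}$, then $x=V(F_c)$, and by the claim $x$ has one center. Otherwise, descend from $c$, always to a largest child. The intervals $(s'(v),s(v)]$ along this descent partition $(0,s(c)]$, so we meet a first vertex $d$ of rank greater than $i$. The interval $(s(d),s(c)]$ contains no multiple of $2^{i+1}$. Hence $s(c)-s(d)<2^{i+1}$, and at most one vertex on the descent before $d$ has rank $i$. The subtrees hanging off this part of the descent, other than $F_d$, have total size less than $2^{i+1}$. They contain no vertex of larger rank and, by the claim, at most one of rank $i$. Thus $x=V(F_c)\setminus V(F_d)$, with at most two centers.

(c) Finding $r(v)$ naively takes $\fO(r(v)+1)$ time, which sums to $\fO(n)$ by (a). We create the pieces by increasing rank, and each new piece writes its name on the at most two edges leaving it. The pieces of rank $i$ are found by a graph search from the vertices of rank $i$, which treats each maximal earlier piece as a single node. The search inspects only edges at vertices of rank $i$ and edges leaving the pieces that it absorbs. Each piece is absorbed at most once.
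\end{proof}

By (b), a piece has at most one \emph{upper neighbor} (the parent of $c$) and at most one \emph{lower neighbor} (the vertex $d$). The \emph{ports} of a piece are its centers and its neighbors. There are at most four.

\subsection{The function \texorpdfstring{$\alpha(F,m)$}{alpha(F,m)}}

Add a symbol $\top$ of rank $\infty$ above all roots of $B$. Define the \emph{jumps} by $J_k(\top)=\top$ and, for a piece $x$,
\[ J_0(x)=\text{the parent of }x,\qquad J_{k+1}(x)=J_k^{(r(x)+2)}(x). \]
By induction on $k$, each $J_k$ is monotone with respect to $\preceq$, and
\[ x\prec J_k(x)\preceq J_{k+1}(x),\qquad r(J_k(x))\ge A_k(r(x)). \]
Let $\lambda_k(x)$ be the number of $i\ge1$ with $J_k^{(i)}(x)\ne\top$. Finally, define
\[ \Lambda_k=\sum_{x:\ r(x)\ge k}\lambda_k(x),\qquad \alpha(F,m)=\min\{k\ge1:\Lambda_k\le n+m\}, \]
where the sum is over pieces. Clearly, $\alpha(F,m)$ is non-increasing in $m$.

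\begin{lemma}\label{l:jumps}
For every $k\ge0$ and every piece $x$:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\Lambda_{k+1}\le\Lambda_k/(k+3)$. In particular, $\alpha(F,m)\le\alpha(F,2m)+1$.
\item $J_k^{(N)}(x)\preceq J_{k+3}(x)$ for $N=2^{r(x)+2}(r(x)+2)$.
\end{enumerate}
Moreover, all $J_k(x)$ with $k\le r(x)$ and all nonzero $\Lambda_k$ can be computed in $\fO(n)$ total time.
\end{lemma}
\begin{proof}
Starting from rank at least $k+1$, each $J_{k+1}$-jump consists of at least $k+3$ $J_k$-jumps. This gives (a). For (b), let $y=J_2(x)$, so that $J_{k+1}(y)\preceq J_{k+2}(J_{k+2}(x))\preceq J_{k+3}(x)$. If $y=\top$, we are done. Otherwise $r(y)+2\ge N$, and so $J_k^{(N)}(x)\preceq J_{k+1}(y)$.

For $1\le k\le r(x)$, we obtain $J_k(x)$ from $r(x)+2$ known values of $J_{k-1}$. The total time is $\fO(\sum_x(r(x)+2)^2)=\fO(n)$ by \cref{l:pieces}(a). The values $\lambda_k(x)$ then follow from the top down, as $\lambda_k(x)=1+\lambda_k(J_k(x))$ unless $J_k(x)=\top$.
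\end{proof}

For example, if every non-leaf has at least $d$ children, then every non-leaf has rank at least $\lfloor\log d\rfloor$, while leaves have rank $0$. So $\Lambda_k=0$ for each $k\ge1$ with $A_k(\lfloor\log d\rfloor)>\log n$. For $d\ge\log^*n$, a constant $k$ suffices. The other extreme is as follows.

\begin{lemma}\label{l:extremes}
We have $\alpha(F,m)\le\alpha(m,n)$ for every forest. If $n=2^{h+1}-1$ and $F$ is a complete binary tree or a path rooted at one end, then $\alpha(F,m)\ge\alpha(m,n)-3$.
\end{lemma}
\begin{proof}
Let $d=\lceil m/n\rceil$ and $k=\alpha(m,n)$. After $d$ applications of $J_k$ the rank is at least $d$, so the next one reaches $\top$. Hence $\Lambda_k\le dn\le n+m$.

For the two special trees, $B$ is a complete binary tree of height $h$ in which rank equals height. So $J_k$ acts on ranks as $A_k$, and returns $\top$ exactly if the result exceeds $h$. Now let $k=\alpha(F,m)$ and $t=2^{k+1}(d+1)$. If $k\le h$, the $2^{h-k}$ pieces of rank $k$ share one value of $\lambda_k$, which is at most $(n+m)/2^{h-k}<t$. Thus $A_k^{(t)}(k)>h$, and this also holds if $k>h$. Since $A_{k+2}(d)\ge t$, we get $A_{k+3}(d)\ge A_{k+1}(t)\ge A_k^{(t)}(k)\ge h+1>\log n$.
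\end{proof}

\section{Tree sums in \texorpdfstring{$\fO(n+m\cdot\alpha(F,m))$}{O(n + m alpha(F,m))} time}\label{sec:upper}

The goal of this section is the following.

\restateUpper*

We first turn an arbitrary set of shortcuts into a data structure, and then construct the shortcuts. An \emph{arc} is an edge or a shortcut, and a \emph{route} is a directed path of arcs. Each arc \emph{spans} the path of $F$ between its ends. As all arcs point upwards, the arcs of a route from $u$ to $v$ partition the path from $u$ to $v$.

\subsection{Maintaining a flow on shortcuts}

\begin{lemma}\label{l:flow}
Given a set $H$ of shortcuts with hop-diameter at most $h$, any $m$ operations can be processed with $\fO(n+h(m+|H|))$ additions. If a route of at most $h$ arcs from a given vertex to a given ancestor can be found in $\fO(h)$ time, then the running time obeys the same bound.
\end{lemma}
\begin{proof}
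An arc is \emph{live} as long as no edge that it spans has been cut. We store a value $f(a)\in G$ for each live arc $a$, and for each vertex $v$ its \emph{excess}
\[ \ex(v)=w(v)+\sum_{\text{live $a$ entering }v}f(a)-\sum_{\text{live $a$ leaving }v}f(a). \]
Both ends of a live arc lie in the same current tree. Hence the excesses in a tree sum to its weight. Our invariant is that only roots have nonzero excess. Initially, the edge leaving $v$ gets the total weight of $F_v$, and shortcuts get $0$.

To \emph{drain} a non-root $v$, find its current root $\rho$ by \cref{l:roots}, and take a route from $v$ to $\rho$. All its arcs are live. Add $\ex(v)$ to $f$ on these arcs and to $\ex(\rho)$, and then set $\ex(v)$ to zero. This costs $\fO(h)$. Draining a root does nothing. The operations are implemented as follows.
\begin{itemize}[nosep]
\item $\alg{tree-sum}(v)$ returns the excess of the root of $v$.
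\item $\alg{update-weight}(v,x)$ adds $x-w(v)$ to $\ex(v)$, sets $w(v)\gets x$, and drains $v$.
\item $\alg{cut}(v)$ first updates the structure of \cref{l:roots}. Then, for each arc $a=(p,q)$ that dies, it adds $f(a)$ to $\ex(p)$, subtracts $f(a)$ from $\ex(q)$, and drains $p$ and $q$.
\end{itemize}
Each operation restores the invariant. At most $m$ edges and $|H|$ shortcuts ever die, so there are $\fO(m+|H|)$ drains.

It remains to find the dying shortcuts. Let the \emph{parts} of a shortcut $(p,q)$ be the edge from $p$ to its parent and the arcs of a short route from that parent to $q$. Parts span strictly shorter paths, and a shortcut is dead exactly if one of its parts is. At initialization, we list for each arc the shortcuts of which it is a part. A cut follows these lists from the deleted edge, skipping arcs that are already dead. Each list is scanned at most once, for a total of $\fO(n+h|H|)$ time.
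\end{proof}

\subsection{Choosing the shortcuts}

\begin{lemma}\label{l:shortcuts}
For every $k\ge1$, we can construct in $\fO(n+\Lambda_k)$ time a set $H_k$ of $\fO(n/k+\Lambda_k)$ shortcuts with hop-diameter $\fO(k)$. Routes with $\fO(k)$ arcs can be found in $\fO(k)$ time.
\end{lemma}
\begin{proof}
Call a vertex or piece of rank $r$ \emph{low} if $2^{r+1}\le k$. A low piece has fewer than $k$ vertices, and at most $4n/k$ pieces are not low. We \emph{link} each piece that is not low to itself and to its parent. Each piece $x$ of rank at least $k$ is also linked to
\[ J_j^{(i)}(x)\quad(0\le j<k,\ 1\le i\le r(x)+1)\qquad\text{and}\qquad J_k^{(i)}(x)\quad(i\ge1). \]
Links to $\top$ are omitted. The number of links is
\[ \fO\Big(\frac nk+k\sum_{r\ge k}\frac{(r+1)n}{2^r}+\Lambda_k\Big)=\fO\Big(\frac nk+\Lambda_k\Big). \]
For each link, consider the at most $16$ pairs formed by a port of one piece and a port of the other. If one vertex of a pair is a strict ancestor of the other, we join them by a shortcut, unless they are already adjacent. These arcs are stored with the link; parallel copies do no harm. This defines $H_k$, and \cref{l:jumps} gives the construction time.

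\emph{Routing in $B$.} Let $x\preceq z$ be pieces that are not low. We reach $z$ from $x$ along at most $2k+1$ links, as follows. Move to the parent until the current piece is $z$ (then stop) or has rank at least $k$. Next, for $j=k,k-1,\dots,0$, replace the current piece $y$ by $J_j^{(i)}(y)$, for the largest $i\ge0$ with $J_j^{(i)}(y)\preceq z$. After step $j$, the current piece $y$ satisfies $z\prec J_j(y)$. So the next step has $i\le r(y)+1$, and it stays put or follows a link. After step $0$, we are at $z$.

Each step takes constant time. For each $y$ and $j$, we keep the targets in an array, and the set of their ranks as a bit vector of length $\lfloor\log n\rfloor+1$. Then $i$ is the number of ones in positions up to $r(z)$, which we look up in a table of size $\fO(n)$.

\emph{Routing in $F$.} Let $P$ be the path from $u$ to its ancestor $v$, and let $z$ be the lowest common ancestor of $\pi(u)$ and $\pi(v)$ in $B$. The path $P$ lies in $z$ but in no child of $z$. Hence it contains a center $c$ of $z$, which we find by ancestor tests.

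Suppose first that neither $u$ nor $v$ is low. Take a chain of links $\pi(u)=x_0\prec\dots\prec x_t=z$ as above. For $i<t$, the piece $x_i$ contains $u$ but not $c$, so its upper neighbor $p_i$ lies on $P$ between $u$ and $c$. The vertices $u,p_0,\dots,p_{t-1},c$ appear on $P$ in this order, possibly with repetitions, and consecutive ones are ports of linked pieces. This is a route from $u$ to $c$. In the same way, the lower neighbors along a chain from $\pi(v)$ to $z$, read backwards, give a route from $c$ to $v$.

In general, if $z$ is low, we use the fewer than $k$ edges of $P$. Otherwise, if $u$ is low, we replace it by the upper neighbor of the largest low piece containing it. If $v$ is low, we replace it by the lower neighbor of the largest low piece containing it. The new endpoints lie on $P$ on their respective sides of $c$, are not low, and are found in $\fO(k)$ time. The two omitted parts of $P$ have at most $k$ edges each.
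\end{proof}

For $k>\alpha(F,M)$, \cref{l:jumps}(a) gives $\Lambda_k\le(n+M)/k$, and therefore
\begin{equation}\label{e:size}
|H_k|=\fO\big((n+M)/k\big).
\end{equation}
Take $M=m$, and let $k$ exceed both $\alpha(F,m)$ and a large constant times $1+n/m$. Then $|H_k|\le m$, which yields:

\begin{corollary}\label{c:hop}
$\hop(F,m)=\fO(\alpha(F,m)+n/m)$.
\end{corollary}

\begin{proof}[Proof of \cref{t:upper}]
For a budget $M\ge n$, we use \cref{l:flow} with $H_k$ for $k=\alpha(F,M)+1$. By~\eqref{e:size}, initialization and $m'$ operations take $\fO(M+m'\alpha(F,M))$ time. We start with $M=n$. Whenever the number of operations exceeds $M$, we double $M$, rebuild from $F$ and the current weights, and repeat the fewer than $n$ cuts made so far. (Once $\alpha(F,M)=1$, rebuilding can stop, so all counters fit into $\fO(1)$ words.)

If $m\le n$, the time is $\fO(n+m\cdot\alpha(F,n))$, and $\alpha(F,n)\le\alpha(F,m)$. Otherwise, let $M\in[m,2m)$ be of the form $2^jn$. By \cref{l:jumps}(a), the time is at most
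\[ \sum_{i\ge0}\fO\big(2^{-i}M\cdot(\alpha(F,M)+i)\big)=\fO(m\cdot\alpha(F,m)).\qedhere \]
\end{proof}

\section{Hardness of tree sums on a fixed forest}\label{sec:lower}

We turn to the matching lower bound.

\restateLower*

We first identify a property that makes a pattern hard, and then build such a pattern on $F$. Initial weights are zero throughout this section.

\subsection{Layered patterns}

A pattern is \emph{$L$-layered} if there are partitions $\fI_0,\dots,\fI_L$ of its operations into time intervals, each refining the next, with the following properties.
\begin{enumerate}[nosep,label=(L\arabic*)]
\item The updates in any interval of $\fI_L$ concern distinct vertices.
\item Let $j<L$, and let $I\in\fI_j$ be contained in $I'\in\fI_{j+1}$. Every update in $I$ has a \emph{witness}: a query in $I'$ after the end of $I$, whose tree contains the updated vertex and no other vertex updated in $I$.
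\end{enumerate}
Deleting updates preserves both properties. The next proof is the information transfer argument of~\cite{PD06}.

\begin{lemma}\label{l:transfer}
Consider an $L$-layered pattern with $U$ updates, whose arguments are independent and uniform in a set of $2^\delta$ group elements, where $6\le\delta\le b$. Every cell-probe data structure that answers each query correctly with probability at least $2/3$ performs at least $\delta LU/(9b)$ reads in expectation. This holds even if it knows the pattern and the index of the current operation.
\end{lemma}
\begin{proof}
Take $j$, $I$ and $I'$ as in (L2), and let $\xi_1,\dots,\xi_p$ be the update arguments in $I$, with $p\ge1$. Let $\sigma$ consist of all other arguments and the random bits. Let $T_{j,I}$ be the set of reads that occur in $I'$ after $I$ and access a cell last written in $I$. List their addresses and contents in a prefix-free message of $(2b+1)|T_{j,I}|+1$ bits.

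Given $\sigma$ and the message, we can simulate the data structure up to the start of $I$, skip $I$, and simulate the rest of $I'$. Indeed, a cell that is read there has been written since the end of $I$, or appears in the message, or is unchanged since the start of $I$. We thus learn the answers given to all witnesses.

By (L1) and (L2), the correct answer to the $i$th witness is $\xi_i$ plus a function of $\sigma$. So we recover each $\xi_i$ with probability at least $2/3$. By Fano's inequality, its entropy given $\sigma$ and the message is at most $1+\delta/3$. Hence the message has entropy at least $p(2\delta/3-1)$, and
\[ (2b+1)\,\E|T_{j,I}|\ge p(2\delta/3-1)-1\ge p\delta/3. \]
A read belongs to at most one set $T_{j,I}$: the index $j$ is the largest one at which the read and the preceding write lie in different intervals, and $I$ contains the write. Summing over all $j<L$ and $I\in\fI_j$ proves the lemma.
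\end{proof}

\begin{corollary}\label{c:program}
Suppose that a program with $T$ additions correctly answers an $L$-layered pattern with $U$ updates and $Q$ queries, over every group $\F_2^b$. Then $2T+Q\ge LU/9$.
\end{corollary}
\begin{proof}
Choose $\delta=b$ large enough to give every argument and every result its own cell. The program can then be executed with two reads per addition and one per query.
\end{proof}

\subsection{Constructing the pattern}

\begin{lemma}\label{l:pattern}
For all integers $L\ge1$ and $\theta\ge0$, there is an $L$-layered pattern on $F$ with at least $\sum_{x:\,r(x)\ge\theta}\lambda_{3L}(x)$ updates and at most $6n/2^\theta$ other operations.
\end{lemma}
\begin{proof}
We work in the subforest $B'$ of $B$ formed by the pieces of rank at least $\theta$, and call these pieces \emph{nodes}.

\emph{Marks.} We define sets of nodes $M_{L+1}\subseteq M_L\subseteq\dots\subseteq M_0$, where $M_{L+1}$ is the set of roots. For a non-root $x$, let $\up_j(x)$ be its nearest strict ancestor in $M_j$. For $j=L,\dots,0$, decide membership in $M_j$ from the top down, by the rule
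\[ x\in M_j\iff x\in M_{j+1}\ \text{ or }\ J_{3j}(x)\preceq\up_j(x). \]
The nodes of $M_j\setminus M_{j+1}$ have \emph{type $j$}. The rule ensures:
\begin{equation}\label{e:hit}
\text{if $J_{3j}(y)\ne\top$, then some $a\in M_j$ satisfies $y\preceq a\prec J_{3j}(y)$.}
\end{equation}
Indeed, either $a=\up_j(y)$ works, or $y$ itself is in $M_j$.

Applying~\eqref{e:hit} to successive jumps, we see that every node $x$ has at least $\lambda_{3L}(x)$ ancestors of type $L$. Next, let $y$ have type $j+1$, where $0\le j<L$. With $N=2^{r(y)+2}(r(y)+2)$, \cref{l:jumps}(b) gives $J_{3j}^{(N)}(y)\preceq J_{3j+3}(y)\preceq\up_{j+1}(y)$. Apply~\eqref{e:hit} to $J_{3j}^{(i)}(y)$ for $1\le i<N$. This yields at least $N-1$ nodes of type $j$ strictly between $y$ and $\up_{j+1}(y)$. We call them the \emph{slots} of $y$.

\emph{Tokens.} A \emph{token} is a pair $(x,a_L)$ of a node $x$ and an ancestor $a_L$ of type $L$. Each token will give one update, so the number of updates is as claimed. For $j=L-1,\dots,0$, we assign to each token a slot $a_j$ of its node $a_{j+1}$, obtaining
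\[ x\preceq a_L\prec a_{L-1}\prec\dots\prec a_0. \]
A token with $a_{j+1}=y$ satisfies $x\preceq a_L\preceq y$. There are fewer than $2^{r(y)+1}$ choices for $x$, and then at most $r(y)+1$ choices for $a_L$. So $y$ has enough slots to give these tokens distinct ones. Consequently,
\begin{equation}\label{e:unique}
\text{for each $j<L$, the pair $(a_{j+1},a_j)$ determines the token.}
\end{equation}

\emph{The schedule.} A \emph{$j$-region} is a component of $B'$ after deleting the edges from the nodes of $M_j$ to their parents. An \emph{exit} of a region is a node outside it whose parent is inside. The exits of a region are pairwise incomparable, and so they are disjoint pieces.

List the $L$-regions by increasing depth of their top nodes. Within each, list the $(L-1)$-regions in the same way, and so on. Within a $0$-region, list the nodes by increasing depth. In the resulting order of the nodes, each region is consecutive and parents precede their children. We visit the nodes in this order. The visit of $t$ consists of two steps.
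\begin{enumerate}[nosep]
\item For each token $(x,a_L)$ whose node $a_0$ is a child of $t$, update a fixed center of $x$.
\item For each child $y$ of $t$ in $B'$, cut the remaining edges of $F$ that leave $y$, and query a vertex of $y$. We call this \emph{the query of $y$}.
\end{enumerate}
Each of the at most $2n/2^\theta$ nodes causes at most two cuts and one query. An edge inside $y$ can only be cut on behalf of a strict descendant of $y$, which happens later. Hence the tree seen by the query of $y$ is exactly $y$. Let $\fI_j$ consist of the time intervals in which the $j$-regions are visited.

\emph{Verification.} Consider a token whose update occurs in the visit of $t$, and let $R_j$ be the $j$-region of $t$. We claim that $a_j$ is an exit of $R_j$. This is clear for $j=0$. Suppose it holds for some $j<L$. The parents of $a_{j+1}$ and of $a_j$ both lie in the $(j+1)$-region with top node $\up_{j+1}(a_{j+1})$. The parent of $a_j$ is in $R_j$, so this region is $R_{j+1}$. As $a_{j+1}\in M_{j+1}$, it is an exit of $R_{j+1}$.

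For $j<L$, the parent of $a_{j+1}$ lies in $R_{j+1}$ and is a descendant of the exit $a_j$ of $R_j$. So the query of $a_{j+1}$ occurs during $R_{j+1}$ and after $R_j$. Suppose two tokens updated during $R_j$ have the same $a_{j+1}$. Only one exit of $R_j$ lies above that node, so they have the same $a_j$, and they are equal by~\eqref{e:unique}. Thus the tokens updated during $R_j$ have distinct exits $a_{j+1}$ of $R_{j+1}$. These exits are disjoint, and each contains the vertex updated by its token. Their queries are the witnesses required by (L2).

Finally, two tokens that update the same vertex have the same $x$. If they are updated during the same $L$-region, they also have the same exit $a_L$, so they are equal. This is (L1).
\end{proof}

\begin{proof}[Proof of \cref{t:lower}]
Let $a=\alpha(F,m)$. If $ma\le10(n+m)$, the claim is trivial for $c\le1/10$. Otherwise, $a>10$ and $n<ma$. Apply \cref{l:pattern} with $L=\lfloor(a-1)/3\rfloor$ and $\theta=3L$. Since $3L<a$, the pattern has at least $\Lambda_{3L}>m$ updates. It has at most $6n/2^{a-3}\le48ma/2^a\le m/2$ other operations. Delete updates until exactly $m$ operations remain. At least $m/2$ of them are updates, so \cref{c:program} gives (a), and \cref{l:transfer} with $\delta=b$ gives (b).
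\end{proof}

\begin{proof}[Proof of \cref{t:formula}]
\Cref{t:lower} gives $n+m\cdot\alpha(F,m)=\fO(\OPT(F,m)+n+m)$. \Cref{l:flow}, applied to a best set of at most $m$ shortcuts, gives $\OPT(F,m)+n+m=\fO(n+m\cdot\hop(F,m))$. \Cref{c:hop} closes the cycle.
\end{proof}

\section{Hardness without weight updates}\label{sec:static}

We now remove the updates from the hard patterns.

\restateStatic*

The main step is a statement about linear forms over $\F_2$ that does not involve forests.

\subsection{An isolation lemma}

We need three tools. The first is a standard tail bound. Suppose that events $\mathcal A_1,\mathcal A_2,\dots$ are revealed in sequence, and that their probabilities $p_i$, conditioned on the past, always sum to at most $\nu$. Then for every real $a>0$,
\begin{equation}\label{e:tail}
\Pr[\text{at least $a$ of the events occur}]\le(e\nu/a)^a.
\end{equation}
This is Markov's inequality for $\prod_i(1+t\mathbf 1_{\mathcal A_i})/(1+tp_i)$, which has mean $1$, with $t=a/\nu$.

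The second is a case of Talagrand's one-sided inequality~\cite[Section~2.3]{Tal95}. Let $\mu_q$ be the distribution on subsets of a finite set $\Omega$ that includes each element independently with probability $q$.

\begin{lemma}\label{l:talagrand}
Let $0<q<1/2$, and let $\fD$ be a nonempty family of subsets of $\Omega$ that is closed under taking subsets. Let $d(P,\fD)$ be the least number of elements whose removal from $P$ gives a member of $\fD$. Then $\E_{P\sim\mu_q}\,2^{d(P,\fD)}\le1/\mu_{2q}(\fD)$.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$, the empty case being trivial. Fix $z\in\Omega$, and consider the families $\fD_0=\{D\in\fD:z\notin D\}$ and $\fD_1=\{D\setminus\{z\}:z\in D\in\fD\}\subseteq\fD_0$ on $\Omega\setminus\{z\}$. Let their $\mu_{2q}$-measures be $a$ and $ta$, where $0\le t\le1$. Condition on whether $z\in P$. If it is, we may either remove it or keep it. So the expectation is at most
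\[ \frac{1-q+q\min\{2,1/t\}}{a}\le\frac{1+2q(1-t)}{a}\le\frac1{a(1-2q(1-t))}=\frac1{\mu_{2q}(\fD)}.\qedhere \]
\end{proof}

The third is a variant of the codeword counting bound of Khanna, Putterman and Sudan~\cite{KPS24}.

\begin{lemma}\label{l:counting}
Let $(y_x)_{x\in X}$ be at most $N$ vectors in $\F_2^d$, let $s\ge1$ be an integer, and let $0<a\le N$. There is a set $X_0\subseteq X$ with $|X_0|\le sd$ such that the linear functionals that are nonzero on at most $as$ of the $y_x$ have at most $(eN/a)^a$ distinct restrictions to $(y_x)_{x\in X\setminus X_0}$.
\end{lemma}
\begin{proof}
Remove a maximal linearly independent subfamily from the remaining vectors, $s$ times in a row, and let $X_0$ index all removed vectors. Each of the $s$ subfamilies spans all vectors outside $X_0$. A functional as in the statement is nonzero on at most $a$ members of some subfamily. The set of these members determines its restriction: either the set identifies the subfamily, or it is empty and the restriction is zero. There are at most $\sum_{i\le a}\binom Ni\le(eN/a)^a$ such sets.
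\end{proof}

In the next lemma, $\Omega$ stands for the precomputed values, $x_i$ for the $i$th removed leaf, and $Z_i$ for the precomputed values that are used before the next leaf is removed. The family $\Omega$ is indexed, so distinct members may be equal as forms.

\begin{lemma}[Isolation lemma]\label{l:isolation}
Let $k$ be a sufficiently large integer, let $g=2^{2^{k^2}}$, and let $u\ge1$. Let $\Omega$ be a family of at most $kgu$ linear forms on a finite-dimensional $\F_2$-vector space $W$. Let $E_1,\dots,E_u\subseteq\Omega$ be disjoint sets of size $g$, such that every $d$-dimensional space of forms contains at most $2d$ members of their union $E$.

Choose $x_i\in E_i$ independently and uniformly. Let $Z_0\subseteq\dots\subseteq Z_u\subseteq\Omega$, where $Z_i$ is a function of $x_1,\dots,x_i$ and contains them, and where always $|Z_u|\le ku$. Then, with probability at least $1/2$, there are a set $I\subseteq[u]$ with $|I|\ge u/2$ and vectors $\phi_i\in W$ for $i\in I$ such that:
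\begin{enumerate}[nosep,label=(\roman*)]
\item $x_i(\phi_i)=1$, and $x_j(\phi_i)=0$ for all $j\in[u]\setminus\{i\}$;
\item every member of $Z_{i-1}$ vanishes on $\phi_i$;
\item every member of $Z_u$ is nonzero on at most one $\phi_i$.
\end{enumerate}
\end{lemma}

The difficulty is that $Z_u$ depends on the $x_i$. We hide $Z_u$ in a random subset of $\Omega$, as in the encoding argument of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21}, and build the vectors from the union.

\begin{proof}
Let $N=|E|=gu$, and set
\[ q=\frac1{1000k},\qquad\tau=\frac{q^k}{100},\qquad\eta=\frac{\tau^{24}}{300},\qquad\ell=\Big\lceil\log\frac{10}\eta\Big\rceil,\qquad\Gamma=\frac{200k\ell}{\eta}. \]
Note that $1/\eta$ is an integer and that $\Gamma^{\ell/\eta}=2^{2^{\fO(k\log k)}}$. So for large $k$, the number $g$ exceeds any fixed polynomial in $k$, $\ell$, $1/\eta$ and $\Gamma^{\ell/\eta}$.

\emph{Step 1: Random samples.} Call $x\in E$ \emph{exposed} if it lies in the span of a sample from $\mu_{2q}$ with probability more than $1/2$, and \emph{hidden} otherwise. This span contains at most $2\cdot2qkN$ members of $E$ in expectation, so at most $8qkN=N/125$ are exposed. By Markov's inequality, with probability at least $9/10$, at most $u/8$ of the $x_i$ are exposed.

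Let $x$ be hidden and $P\sim\mu_q$. Apply \cref{l:talagrand} to the family of sets that do not span $x$. Except with probability $2^{-\ell}\le\eta/10$, we obtain such a set by removing at most $\ell$ members of $P$. In that case there is a vector $\psi_x\in W$ with $x(\psi_x)=1$ on which at most $\ell$ members of $P$ are nonzero. Call $P$ \emph{good} if such a vector exists for all but $\eta N$ hidden $x$. Then $P$ is good with probability at least $9/10$.

\emph{Step 2: A structure for each enlarged sample.} Call $Y\subseteq\Omega$ \emph{admissible} if it contains a good set $P^*$ with $|Y\setminus P^*|\le ku$. For each admissible $Y$, fix such a set $P^*$ and its vectors $\psi_x$. All choices in this step depend only on $Y$.

The \emph{load} of $z\in P^*$ is the number of $x$ with $z(\psi_x)=1$. The loads sum to at most $\ell N$. Hence for some $\Delta=\Gamma^i$ with $0\le i<\ell/\eta$, the loads that lie in $(\Delta,\Gamma\Delta]$ sum to at most $\eta N$. Call the corresponding members of $P^*$ \emph{middle}. Let $Y_1$ be the members of $P^*$ of load at most $\Delta$. Let $Y_2$ consist of $Y\setminus P^*$ and the members of load greater than $\Gamma\Delta$. Then
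\[ |Y_2|\le ku+\frac{\ell N}{\Gamma\Delta}\le\frac{\eta N}{100k\Delta}. \]
Let $X$ be the set of hidden $x$ for which $\psi_x$ exists and all middle members vanish on it. For $x\in X$, define
\[ S_x=\{z\in Y_1:z(\psi_x)=1\},\qquad y_x=(z(\psi_x))_{z\in Y_2}\in\F_2^{Y_2}. \]
Each $S_x$ has at most $\ell$ members, and each member of $\Omega$ lies in at most $\Delta$ sets $S_x$.

Apply \cref{l:counting} with $s=100k\Delta$ and $a=u/100$, obtaining $X_0$ with $|X_0|\le\eta N$. Let $\fS$ be the family of sets $\{x\in X\setminus X_0:\chi(y_x)=1\}$, where $\chi$ ranges over the functionals that are nonzero on at most $k\Delta u$ of the $y_x$. Then $|\fS|\le(100eg)^{u/100}$, and each of its sets has size at most $k\Delta u$. Call the members of $X\setminus(X_0\cup Y_2)$ \emph{usable}. At most $4\eta N$ hidden members of $E$ are not usable.

\emph{Step 3: Failure is rare.} An index $i$ \emph{collides} if $x_i\in X$ and $S_{x_i}$ meets $Z_{i-1}$, or meets $S_{x_j}$ for some $j<i$ with $x_j\in X$. We say that $(x_1,\dots,x_u)$ \emph{fails for $Y$} if one of the following holds:
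\begin{enumerate}[nosep,label=(\alph*)]
\item at least $u/24$ of the $x_i$ are hidden but not usable;
\item at least $u/24$ indices collide;
\item some set of $\fS$ contains at least $u/48$ of the $x_i$.
\end{enumerate}
Fix $Y$, independently of the $x_i$. In any outcome, every choice $x$ that would have collided at its step has $S_x$ meeting $Z_u$ or some $S_{x_j}$. There are at most $\Delta(k+\ell)u$ such $x$, and the $E_i$ are disjoint. So the conditional probabilities of a collision sum to at most $\Delta(k+\ell)u/g$. By~\eqref{e:tail}, and a union bound for (c), the three events have probabilities at most
\[ (96e\eta)^{u/24},\qquad\Big(\frac{24e\Delta(k+\ell)}g\Big)^{u/24},\qquad(100eg)^{u/100}\Big(\frac{48ek\Delta}g\Big)^{u/48}. \]
Each of these is at most $\tau^u$, by the choice of $\eta$ and the size of $g$.

Now draw $P\sim\mu_q$ independently of the $x_i$. For any fixed outcome of the $x_i$ and any fixed $Y$, we have $\Pr[P\cup Z_u=Y]\le q^{-ku}\mu_q(Y)$. Therefore, the probability that $P\cup Z_u$ is admissible and the $x_i$ fail for it is at most
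\[ \sum_{Y\text{ admissible}}q^{-ku}\mu_q(Y)\cdot3\tau^u\le\frac3{100}. \]
If $P$ is good, then $P\cup Z_u$ is admissible. Together with Step~1, this shows that the following holds with probability more than $1/2$: at most $u/8$ of the $x_i$ are exposed, and there is an admissible $Y\supseteq Z_u$ for which they do not fail.

\emph{Step 4: The vectors.} Fix such an outcome and such a set $Y$. Let $X'=\{x\in X:S_x\cap Z_u=\emptyset\}$, so that $|X\setminus X'|\le k\Delta u$. Let $K$ be the span of $(y_x)_{x\in X'}$. Fewer than $u/24$ usable $x_i$ have $y_{x_i}\notin K$. Indeed, a uniformly random functional that vanishes on $K$ is nonzero on each such $y_{x_i}$ with probability $1/2$. It is also nonzero on at most $k\Delta u$ of the $y_x$, so otherwise (c) would hold.

We conclude that there is a set $I_0$ of at least $u-u/8-3u/24=3u/4$ indices $i$ such that $x_i$ is usable, $i$ does not collide, and $y_{x_i}\in K$. For $i\in I_0$, write $y_{x_i}=\sum_{x\in C_i}y_x$ with $C_i\subseteq X'$, and put
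\[ \phi_i=\psi_{x_i}+\sum_{x\in C_i}\psi_x. \]
The middle members and the members of $Y_2$ vanish on $\phi_i$. The members of $Y_1\cap Z_u$ vanish on every $\psi_x$ with $x\in C_i$. Hence the members of $Z_u$ that are nonzero on $\phi_i$ are exactly those of $S_{x_i}\cap Z_u$. As no index in $I_0$ collides, (ii) and (iii) follow.

The form $x_i$ lies in $Z_u\subseteq Y$. It is not in $Y_2$, and it is not middle because $x_i(\psi_{x_i})=1$. So $x_i\in S_{x_i}$, which gives $x_i(\phi_i)=1$. By (iii), we have $x_j(\phi_i)=0$ for distinct $i,j\in I_0$, and each $x_j$ with $j\notin I_0$ is nonzero on at most one $\phi_i$. Removing these at most $u/4$ indices $i$ from $I_0$ gives a set $I$ that also satisfies (i).
\end{proof}

\subsection{Replacing updates by cuts}

\begin{proof}[Proof of \cref{t:static}]
Let $F$ have height $h$, and assume that $n$ is large. Set $L=\lfloor\alpha(n)/3\rfloor-1$, $k=2L+4$ and $g=2^{2^{k^2}}$. We have $A_{3L+1}(1)=A_{3L}^{(3)}(1)\ge A_2(A_2(2^{3L}))\ge g$. Since $3L+2<\alpha(n)$, it follows that
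\[ h\ge A_{3L+2}(1)\ge A_{3L+1}(g)\ge A_{3L}^{(g)}(0)+g. \]
Let $F'$ be the top part of $F$ of height $h-\log(2g)$, and let $u$ be its number of leaves. Below each leaf of $F'$ lies a \emph{bundle} of $2g$ leaves of $F$, and $n=4gu-1$. The pieces of $F'$ are its rooted subtrees. By the displayed inequality, each leaf of $F'$, viewed as a piece, has $\lambda_{3L}\ge g$.

\emph{The operations.} Apply the construction of \cref{l:pattern} to $F'$ with $\theta=0$. It uses fewer than $2u$ cuts and fewer than $2u$ queries. By symmetry, the type of a node depends only on its depth, and at least $g$ depths have type $L$. Choose $g$ of them. Keep only the updates of those tokens $(x,a_L)$ for which $x$ is a leaf and $a_L$ has a chosen depth. The $L$-regions whose exits have a given chosen depth are visited consecutively. We call their combined time interval a \emph{window}. There are $g$ disjoint windows, and each contains exactly one update of each leaf of $F'$.

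At the start of a window, select from each bundle, by some fixed rule, $g$ \emph{candidates} among the leaves that are still attached. Replace each update in the window by cutting off a uniformly random candidate from the corresponding bundle. This gives a random legal sequence of at most $gu+4u\le n$ cuts and queries on $F$. Its distribution does not depend on the data structure, so it suffices to bound the expected cost of a deterministic one.

\emph{One window.} Fix a window and all random choices before it. Suppose that at most $Lgu$ additions have been performed so far. We claim that the window costs at least $Lu/40$ additions with probability at least $1/2$.

Let $E_1,\dots,E_u$ be the candidate sets, in the order in which they are used, and let $x_i\in E_i$ be the leaf that is cut off. Let $W$ be the space of weight functions $V(F)\to\F_2$ that vanish outside the candidates and sum to zero on each $E_i$. Call a value \emph{old} if it is zero, an initial weight, or the result of an addition before the window. Each old value is a linear form on $W$. Let $\Omega$ be the family of these forms, so $|\Omega|\le1+n+Lgu\le kgu$. We identify each candidate with the form given by its weight. The only relations among candidates are generated by the sums over the sets $E_i$. So any $t$ candidates span a space of dimension at least $t/2$.

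Let $Z_i$ consist of $x_1,\dots,x_i$ and all old values used as operands or answers in the window before $x_{i+1}$ is cut off (for $i=u$, in the entire window). Here we ignore everything from the $(Lu+1)$th addition of the window on. Then $|Z_u|\le u+2Lu+2u\le ku$, and \cref{l:isolation} applies.

Suppose that its conclusion holds, and let $T$ be the number of additions in the window. If $T>Lu$, we are done. Otherwise, nothing was ignored. Take $G=\F_2^b$ and the initial weights
\[ w(v)=\sum_{i\in I}\phi_i(v)\,\xi_i\qquad\text{for arbitrary }\xi_i\in G. \]
We may choose the weights at this point because the executed program does not depend on them. By (iii), each old value used in the window equals zero or a single $\xi_i$. By (ii), an old value equal to $\xi_i$ is not used before $x_i$ is cut off. By (i) and the definition of $W$, the attached leaves of the $i$th bundle have total weight zero before that cut. Afterwards, they have total weight $\xi_i$ if $i\in I$, and zero otherwise.

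Replace each old value by zero or by the corresponding $\xi_i$. The additions of the window then form a correct program for the following pattern on $F'$, with zero initial weights: keep only the updates of this window with indices in $I$, with arguments $\xi_i$, and stop at the end of the window. (Queries before the window are answered by zero.) This pattern is $L$-layered, since the window is a union of intervals of $\fI_L$. \Cref{c:program} gives $2T+2u\ge Lu/18$. For large $L$, this implies $T\ge Lu/40$, which proves the claim.

\emph{All windows.} If the total number of additions exceeds $Lgu$ with probability at least $1/2$, then its expectation is at least $Lgu/2$. Otherwise, the hypothesis of the claim holds for each window with probability at least $1/2$, and the expectation is at least $g\cdot\frac14\cdot Lu/40$. As $gu>n/4$ and $L=\Omega(\alpha(n))$, both bounds are $\Omega(n\,\alpha(n))$.
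\end{proof}

\end{document}
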